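\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bdw}{\partial\Omega}

\begin{document}

\title[Large solutions with Hardy potential]{A short proof of Marcus' theorem on large solutions with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain and let $\mu>0$. We consider the equation
\[
-L_\mu u+f(u)=0,\qquad L_\mu:=\Delta+\mu\delta^{-2},\quad \delta(x):=\dist(x,\bdw). \tag{NE}
\]
Throughout, $f$ is \emph{convex} and
\[
\begin{aligned}
&f\in C^1[0,\infty),\quad f(0)=0,\quad f,f'>0\ \text{ on }(0,\infty),\\
&h(t):=f(t)/t\to\infty\quad\text{as }t\to\infty.
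\end{aligned}\tag{F1}
\]
Our only other hypothesis is that, for some $c>1$ and $t_0>0$,
\[
h(ct)\ge 2h(t)\qquad\forall t>t_0. \tag{H}
\]

Set $h(0):=f'(0)$. By convexity $h$ is non-decreasing, and $h(s)=h(t)$ with $0<s<t$ forces $f$ to be linear on $[0,t]$. Hence
\[
\tilde\phi(r):=h^{-1}(r^{-2}),\qquad 0<r<r_f:=f'(0)^{-1/2}\le\infty,
\]
is well defined, positive and continuous, and $\tilde\phi(0+)=\infty$. We also need the Keller--Osserman integral
\[
\psi(t):=\int_t^\infty (2F(s))^{-1/2}\,ds,\qquad F(s):=\int_0^s f .
\]
It is finite under (H), by \eqref{power} below, and $\psi(0+)=\infty$ because $F(s)=O(s^2)$ near $0$. Its inverse $\phi:=\psi^{-1}$ is a positive solution of $\phi''=f(\phi)$ on $(0,\infty)$.

By a \emph{subsolution} we mean a $C^2$ function $u\ge0$ with $L_\mu u\ge f(u)$, and by a \emph{supersolution} a $C^2$ function $v>0$ with $L_\mu v\le f(v)$. A function is \emph{large} if it tends to $\infty$ as $\delta(x)\to0$. A non-negative large solution is positive, by the strong maximum principle.

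We prove the following two theorems.

\begin{theorem}\label{exist}
Let $\Omega$ be a bounded Lipschitz domain and let $f$ be a convex function satisfying {\rm(F1)} and {\rm(H)}. Then {\rm(NE)} possesses a large solution $U$ for each $\mu>0$.
\end{theorem}

\begin{theorem}\label{main}
Under the same assumptions, $u\le v$ in $\Omega$ whenever $u$ is a subsolution and $v$ is a large supersolution. In particular $U$ is the only large solution. Furthermore, given $r\in(0,r_f)$, there are constants $c_1,c_2>0$ such that
\begin{equation}\label{bounds}
c_2\,\phi(\delta)\le U\ \text{ in }\Omega,\qquad
U\le c_1\,\tilde\phi(\delta)\ \text{ in }\{x\in\Omega:\delta(x)\le r\}.
\end{equation}
\end{theorem}

If $\tilde\phi(\delta)$ is defined throughout $\Omega$, we take $r=\max\delta$ and obtain both inequalities in all of $\Omega$. The number $r$ appears only because this is not always so: for $f(t)=e^t-1$ one has $r_f=1$.

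\begin{remark}
Together these statements contain the main theorem of Marcus \cite[Theorem 1.4]{M}. There $\Omega$ is of class $C^2$, and (H) is assumed with an arbitrary factor $a>1$ in place of $2$. That theorem has three more hypotheses, none of which is used here. They are the counterpart of (H) for factors $a<1$, the inequality $h(\phi(\delta))\le A\delta^{-2}$, and the existence of a constant $a^\#$ such that
\[
h(u)\le a^\#\delta^{-2}\quad\text{for all $u>0$ with $\Delta u=f(u)$ in $\Omega$.} \tag{F2}
\]
For Lipschitz domains, \cite[Theorem 1.3]{M} gives uniqueness under (F2) when $0\le\mu<1/4$. Since (F2) implies (H), by Remark \ref{F2H}, the restriction $\mu<1/4$ can be dropped as well.
\end{remark}

For $\mu=0$ the subject goes back to Keller \cite{K} and Osserman \cite{O}. Uniqueness in non-smooth domains is treated by Marcus and V\'eron \cite{MV03} and by Dong, Kim and Safonov \cite{DKS}; see Kim \cite{Kim} for recent developments. With the Hardy potential, power and exponential nonlinearities were investigated by Bandle, Moroz and Reichel \cite{BMR1,BMR2}. Du and Wei \cite{DW} obtained uniqueness for all $\mu>0$ when $f$ is a power and $\Omega$ is smooth.

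The proof in \cite{M} draws on an earlier a priori estimate for (NE) and on the boundary asymptotics of the large solution for $\mu=0$. It first settles the radial case, then constructs a minimal large solution by means of exterior balls, and finally compares it with the maximal solution. We avoid all of these steps. One application of the mean value inequality gives a lower bound valid for all large \emph{supersolutions}. This class is preserved by a simple affine operation, and it follows that the best constant $M\ge1$ in the inequality $u\le Mv$ satisfies $M\le(M+1)/2$.

Several ingredients are borrowed. The affine operation comes from the convexity argument of Marcus and V\'eron \cite{MV98}, which is applied to the minimal solution in \cite[Lemma 4.5]{M}. The fact that a supersolution $v$ is superharmonic where $h(v)\le\mu\delta^{-2}$ is used in \cite[Lemma 4.2]{M} to get a lower bound along a sequence of points. We combine it with the truncation familiar from the boundary weak Harnack inequality \cite[Theorem 8.26]{GT}. Section 2 follows the classical Keller--Osserman scheme, with the barrier commonly used for powers (see e.g.\ \cite[Lemma 4.3]{DKS}).

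\section{Proof of Theorem \ref{exist}}

The two lemmas of this section hold in any open set $\Omega\ne\R^N$. The first is the usual comparison principle.

\begin{lemma}\label{comp}
Let $u$ be a subsolution and $v$ a supersolution in a bounded open set $D\subset\Omega$. If $M\ge1$ and $\limsup_{x\to\partial D}u/v\le M$, then $u\le Mv$ in $D$.
\end{lemma}

\begin{proof}
Let $z=u/v$ and $M'>M$. The open set $G=\{z>M'\}$ has compact closure in $D$, and $z=M'$ on $\partial G$. In $G$ we have $u>v$, so
\[
\operatorname{div}(v^2\nabla z)=v\Delta u-u\Delta v\ge uv\,\bigl(h(u)-h(v)\bigr)\ge0 .
\]
By the weak maximum principle, $G$ is empty.
\end{proof}

Define $k>0$ by $c=2^{k/2}$. If $c^j\le\lambda<c^{j+1}$, then $2^j>\frac12\lambda^{2/k}$. Applying (H) $j$ times therefore gives
\begin{equation}\label{power}
h(\lambda t)\ge\tfrac12\lambda^{2/k}h(t)\qquad\forall\lambda\ge1,\ t>t_0 .
\end{equation}
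Put $K:=8\bigl(4k(k+1)+2Nk+\mu\bigr)$.

\begin{lemma}\label{upper}
Let $u$ be a subsolution in $\Omega$, $x\in\Omega$ and $t>t_0$. Then
\[
h(t)\ge K\delta(x)^{-2}\quad\Longrightarrow\quad u(x)\le t .
\]
\end{lemma}

\begin{proof}
Let $\rho=\delta(x)/2$. In $B_\rho(x)$ define $W=t\eta^{-k}$, where $\eta(y)=1-|y-x|^2/\rho^2$. In this ball $0<\eta\le1$, $|\nabla\eta|\le2/\rho$ and $\delta\ge\rho$. Hence
\[
\frac{L_\mu W}{W}
\le\frac1{\rho^2}\Bigl(\frac{4k(k+1)}{\eta^2}+\frac{2Nk}{\eta}+\mu\Bigr)
\le\frac{K}{2\delta(x)^2\eta^2}\le\frac{h(t)}{2\eta^2}\le h(W),
\]
where the last step is \eqref{power} with $\lambda=\eta^{-k}$. Thus $W$ is a supersolution in $B_\rho(x)$, and $u/W\to0$ at $\partial B_\rho(x)$. Lemma \ref{comp} yields $u(x)\le W(x)=t$.
\end{proof}

We use the method of sub- and supersolutions in the following standard form. Let $\Omega$ be a bounded Lipschitz domain, let $g$ be locally Lipschitz on $\bar\Omega\times[0,\infty)$, and let $b$ be a constant. Suppose that $0\le\underline u\le\bar u$ belong to $C^2(\Omega)\cap C(\bar\Omega)$ and that
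\[
\Delta\underline u\ge g(x,\underline u),\quad \Delta\bar u\le g(x,\bar u)\ \text{ in }\Omega,\qquad \underline u\le b\le\bar u\ \text{ on }\bdw .
\]
Then the problem $\Delta u=g(x,u)$, $u|_{\bdw}=b$, has a solution in the same class with $\underline u\le u\le\bar u$. (This is monotone iteration \cite{S}. The linear problems involved are solvable by \cite[Theorem 9.30]{GT}. The limit attains the value $b$ because it lies between the first upper and lower iterates.)

\medskip
\noindent\textit{Completion of the proof.}
Let $V_n=\mu\min(\delta^{-2},n)$ and $u_0=0$. We construct $u_0\le u_1\le u_2\le\cdots$ in $C^2(\Omega)\cap C(\bar\Omega)$ such that
\[
\Delta u_n=f(u_n)-V_nu_n\ \text{ in }\Omega,\qquad u_n=n\ \text{ on }\bdw .
\]
Given $u_{n-1}$, take $\underline u=u_{n-1}$, and let $\bar u$ be a constant $m\ge n+\max u_{n-1}$ with $h(m)\ge\mu n$. The statement above then provides $u_n$.

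Since $V_n\le\mu\delta^{-2}$, each $u_n$ is a subsolution of (NE). By Lemma \ref{upper} the sequence is locally uniformly bounded, so by interior estimates its limit $U$ solves (NE). Finally $\liminf_{x\to\bdw}U\ge n$ for every $n$, because $U\ge u_n$. \qed

\section{Proof of Theorem \ref{main}}

For $x\in\Omega$ let $B^x:=B_{2\delta(x)}(x)$. This ball contains a ball of radius $\delta(x)$ centered on $\bdw$. Hence, by the uniform exterior cone property, there is $\theta\in(0,1)$ such that
\begin{equation}\label{density}
|B^x\setminus\Omega|\ge\theta\,|B^x|\qquad\forall x\in\Omega .
\end{equation}

\begin{lemma}\label{lower}
Let $v$ be a large supersolution, $x\in\Omega$ and $t>0$. Then
\[
h(t)\le\frac\mu9\,\delta(x)^{-2}\quad\Longrightarrow\quad v(x)\ge\theta t .
\]
\end{lemma}

\begin{proof}
Let $v_t=\min(v,t)$ in $\Omega$ and $v_t=t$ outside $\Omega$. As $v$ is large, $v_t=t$ near $\bdw$, so $v_t$ is positive and continuous on $\R^N$.

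We claim that $v_t$ is superharmonic in $B^x$. At points where $v_t$ equals its maximum $t$, the mean value inequality is trivial. The remaining points of $B^x$ form an open subset of $\Omega$ in which $v_t=v<t$ and $\delta<3\delta(x)$. There $h(v)\le h(t)\le\mu\delta^{-2}$, and so
\[
\Delta v\le\bigl(h(v)-\mu\delta^{-2}\bigr)v\le0 .
\]
This proves the claim. By \eqref{density},
\[
v(x)\ge v_t(x)\ge\frac1{|B^x|}\int_{B^x}v_t\ge\theta t. \qedhere
\]
\end{proof}

\noindent\textbf{Part 1.} \textit{Comparison up to a constant.}

Fix $\lambda\ge1$ with $\frac12\lambda^{2/k}\ge\max(K,9/\mu)$. Choose $r_0\in(0,r_f)$ so that $\tilde\phi>\lambda t_0$ on $(0,r_0]$. Since $h(\tilde\phi(s))=s^{-2}$, \eqref{power} gives
\begin{equation}\label{levels}
h\bigl(\lambda\tilde\phi(s)\bigr)\ge Ks^{-2},\qquad
h\bigl(\tilde\phi(s)/\lambda\bigr)\le\frac\mu9\,s^{-2}\qquad(0<s\le r_0).
\end{equation}
By Lemmas \ref{upper} and \ref{lower}, every subsolution $u$ and every large supersolution $v$ satisfy
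\begin{equation}\label{two}
u\le\lambda\,\tilde\phi(\delta),\qquad v\ge\frac\theta\lambda\,\tilde\phi(\delta)\qquad\text{where }\delta\le r_0 .
\end{equation}
Lemma \ref{comp} now shows that $u\le(\lambda^2/\theta)\,v$ in $\Omega$.

\medskip
\noindent\textbf{Part 2.} \textit{The constant equals one.}

Fix a subsolution $u$. By Part 1 there is a least number $M\ge1$ such that
\begin{equation}\label{best}
u\le Mv\ \text{ in }\Omega\quad\text{for \emph{every} large supersolution }v .
\end{equation}
Given such a $v$, define $w$ by
\[
Mw=(M+1)v-u .
\]
By \eqref{best}, $Mw\ge v$, so $w$ is positive and large. Moreover $v=(Mw+u)/(M+1)$, so the convexity of $f$ gives
\[
M\,L_\mu w\le(M+1)f(v)-f(u)\le Mf(w).
\]
Thus $w$ is again a large supersolution, and \eqref{best} applies to it:
\[
u\le Mw=(M+1)v-u,\qquad\text{that is,}\qquad u\le\frac{M+1}2\,v .
\]
As $v$ was arbitrary, the minimality of $M$ gives $M\le(M+1)/2$. Hence $M=1$, which is the first assertion of the theorem. Any two large solutions therefore dominate each other, and so coincide.

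\medskip
\noindent\textbf{Part 3.} \textit{The estimates \eqref{bounds}.}

The function $\phi(x_1)$ is a subsolution of (NE) in the half-space $\{x_1>0\}$, where the distance to the boundary is $x_1$. Lemma \ref{upper} and \eqref{levels} thus give $\phi\le\lambda\tilde\phi$ on $(0,r_0]$. Combining this with \eqref{two} for $u=v=U$, we obtain
\[
\theta\lambda^{-2}\,\phi(\delta)\le U\le\lambda\,\tilde\phi(\delta)\qquad\text{where }\delta\le r_0 .
\]
The quotients $U/\phi(\delta)$ and $U/\tilde\phi(\delta)$ are positive and continuous on the compact subsets $\{\delta\ge r_0\}$ and $\{r_0\le\delta\le r\}$ of $\Omega$, respectively. This proves \eqref{bounds}. \qed

\begin{remark}\label{F2H}
Both theorems remain true with (F2) in place of (H), because (F2) implies (H). This fact was not needed above.

Assume (F2). Then $\psi$ is finite. Otherwise the solutions of $y''=f(y)$, $y(0)=t$, $y'(0)=0$ would exist on all of $\R$, and $y(x_1)\ge t$ would violate (F2) for large $t$.

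Next take a supporting hyperplane of $\Omega$ at some point $P\in\bdw$, and let $\ell(x)$ be the distance from $x$ to this hyperplane. Then $u=\phi(\ell)$ solves $\Delta u=f(u)$ in $\Omega$. On the axis of an interior cone at $P$ we have $0<\ell(x)\le|x-P|\le C\delta(x)$ near $P$. So (F2) gives $h(\phi(s))\le As^{-2}$ for small $s$, with $A=a^\#C^2$. Equivalently, $\psi(t)\le(A/h(t))^{1/2}$ for large $t$. Since $2F(s)\le s^2h(s)$, for such $t$ and any $c>1$,
\[
\frac{\log c}{h(ct)^{1/2}}\le\int_t^{ct}\frac{ds}{s\,h(s)^{1/2}}\le\psi(t)\le\frac{A^{1/2}}{h(t)^{1/2}} .
\]
Choosing $\log c=(2A)^{1/2}$ we get (H).
\end{remark}

\end{document}
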